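\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Nonsymmetric Jack polynomials]{$Q$-operators and an invertible separation chain for nonsymmetric Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the separation of variables of Kuznetsov, Mangazeev and Sklyanin from symmetric Jack polynomials to the nonsymmetric Jack polynomials $E_\eta(x_1,\dots,x_n)$, for every $n$ and every coupling $g>0$. The $E_\eta$ diagonalise $n$ families of integral operators with elementary kernels. These produce a chain of operators which turns $E_\eta$ into a product of $n$ hypergeometric polynomials in one variable. We invert the chain explicitly, show that each of its links is a bijection, and determine the complex couplings at which invertibility fails. We also prove that the $n$ separation equations are equivalent to the spectral problem for the Cherednik operators. Among the consequences are a Rodrigues formula for $E_\eta$ with commuting factors and the inverse of the original, symmetric, separating operator.
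\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Baxter's $Q$-operator \cite{Bax} reduces a spectral problem in many variables to an equation in one variable. Kuznetsov, Mangazeev and Sklyanin \cite{KMS} carried out this reduction for the Calogero--Sutherland model. Let $P_\lambda$ be the symmetric Jack polynomials with parameter $1/g$, normalised to equal $1$ at $\one=(1,\dots,1)$, and let $\rho_0$ be evaluation at $\one$. Theorems 4.1, 6.1 and 6.2 of \cite{KMS} give an integral operator $Q_z$ on symmetric polynomials such that
\begin{gather}
Q_zP_\lambda=q_\lambda(z)P_\lambda,\qquad q_\lambda(z)=P_\lambda(z,1,\dots,1),\label{old1}\\
\Scal_n^{\rm sym}=\rho_0Q_{z_1}\cdots Q_{z_n}:\ P_\lambda\mapsto q_\lambda(z_1)\cdots q_\lambda(z_n),\label{old2}
\end{gather}
and they split $\Scal_n^{\rm sym}$ into a chain whose $k$th link acts on $k$ variables. The inversion of $\Scal_n^{\rm sym}$ is left as an open problem in Section 7 of that paper.

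The Hamiltonians of the model are the symmetric functions of the commuting Cherednik operators $\xi_1,\dots,\xi_n$. The finer spectral problem
\begin{equation}\label{spec}
\xi_if=u_if,\qquad i=1,\dots,n,
\end{equation}
is posed on all of $\C[x]=\C[x_1,\dots,x_n]$. Its solutions are the nonsymmetric Jack polynomials $E_\eta$, $\eta\in\N^n$, which we also normalise at $\one$. We remove the symmetry hypothesis from the theorems of \cite{KMS} and show that the resulting separation loses no information. Precisely, for all $n$ and all $g>0$ we prove the following.
\begin{enumerate}
\item There are explicit integral operators $Q^{(1)}_z,\dots,Q^{(n)}_z$ on $\C[x]$ with
\begin{equation}\label{new1}
Q_z^{(k)}E_\eta=q^{(k)}_\eta(z)E_\eta,\qquad
q_\eta^{(k)}(z)=E_\eta(1,\dots,1,\underset{k}{z},1,\dots,1).
\end{equation}
Their arithmetic mean restricts to the operator in \eqref{old1}.
\item The operator
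\begin{equation}\label{new2}
\Scal_n=\rho_0Q^{(1)}_{z_1}\cdots Q^{(n)}_{z_n}:\
E_\eta\mapsto q^{(1)}_\eta(z_1)\cdots q_\eta^{(n)}(z_n)
\end{equation}
is a chain $\Acal_1\cdots\Acal_n$ in which $\Acal_k$ acts on $k$ variables.
\item The operator $\Scal_n$ and all of its links are bijections, and $\Scal_n^{-1}$ is given by a finite explicit formula. The formula covers a one-parameter family of chains which also contains $\Scal_n^{\rm sym}$.
\item For $u\in\C^n$, the system \eqref{spec} has a nonzero polynomial solution if and only if each of $n$ explicit ordinary differential equations has one.
\end{enumerate}

Separating operators were inverted for three variables in \cite{KS95} (see also \cite{Man}), and for monomial and Schur functions by Kuznetsov and Sklyanin \cite{KS05}. The latter paper also inverts the individual links in the monomial case, and notes that no analogue for Jack polynomials is known. More recently, $Q$-operators have been obtained for the hyperbolic Calogero--Moser model \cite{Hal} and for the hyperbolic and elliptic Ruijsenaars models \cite{BDKK,RR}. They act on symmetric functions. The closest nonsymmetric results we know of concern the rational Dunkl operators: Xu's formula for the intertwining operator on functions of one coordinate \cite{Xu}, and Sawyer's integral recursion in the rank for the Dunkl kernel \cite{Saw}.

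Section \ref{jack} recalls the facts about $E_\eta$ that we use. Section \ref{matrix} explains how to evaluate a nonsymmetric polynomial at a matrix. Dirichlet--Liouville averages of such values define the $Q$-operators in Section \ref{q}, and their eigenvalues are computed in Section \ref{eig}. The chain is constructed in Section \ref{chain} and inverted in Section \ref{inv}. Section \ref{compl} proves statement (4).

\section{Nonsymmetric Jack polynomials}\label{jack}
\noindent
The material of this section is taken from \cite{Op,KnS,Sahi}. We assume $g>0$ unless the contrary is stated. We write $\N=\{0,1,\dots\}$, $(c)_m=c(c+1)\cdots(c+m-1)$, and $[A]$ for the number which is $1$ if $A$ holds and $0$ otherwise. The decreasing rearrangement of $\eta\in\N^n$ is $\eta^+$, and $\preceq$ is the dominance order on partitions of equal weight.

Let $K_{ij}$ exchange $x_i$ and $x_j$, let $K_i=K_{i,i+1}$, and put
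\begin{gather}
\xi_i=x_i\frac{\partial}{\partial x_i}+g\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-K_{ij})+g\sum_{j>i}K_{ij},\label{xi}\\
(\Phi f)(x)=x_nf(x_n,x_1,\dots,x_{n-1}).\notag
\end{gather}
The operators used in \cite{Sahi} are $g^{-1}\xi_i-n+1$, with $\alpha=1/g$. The $\xi_i$ commute. If $p$ is a polynomial and $p^i$ is obtained from it by exchanging the arguments $i$ and $i+1$, then
\begin{align}
K_i\,p(\xi)&=p^i(\xi)K_i+g\,\frac{p(\xi)-p^i(\xi)}{\xi_i-\xi_{i+1}},\label{hecke}\\
\Phi\,p(\xi)&=p(\xi_n-1,\xi_1,\dots,\xi_{n-1})\,\Phi.\label{cyc}
\end{align}
These are identities between differential-reflection operators, so they may be applied to functions other than polynomials.

The space $\C[x]$ has a basis $E_\eta$, $\eta\in\N^n$, such that $E_\eta(\one)=1$ and
\[
\xi_iE_\eta=u_i(\eta)E_\eta,\qquad
u_i(\eta)=\eta_i+g\,\#\{j:\eta_j<\eta_i\}+g\,\#\{j>i:\eta_j=\eta_i\}.
\]
The vectors $u(\eta)$ are distinct. The polynomial $E_\eta$ contains only monomials $x^\beta$ with $\beta^+\preceq\eta^+$, and $P_\lambda$ is a linear combination of the $E_\eta$ with $\eta^+=\lambda$.

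All $E_\eta$ are generated from $E_0=1$ by the Knop--Sahi recursion. Write $u=u(\eta)$ and $\Phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1)$. Then
\begin{equation}\label{rec1}
E_{\Phi\eta}=\Phi E_\eta,\qquad u(\Phi\eta)=(u_2,\dots,u_n,u_1+1).
\end{equation}
If $\eta_i\ne\eta_{i+1}$, then $d=u_i-u_{i+1}$ satisfies $|d|>g$, and
\begin{equation}\label{rec2}
(d-g)E_{K_i\eta}=(dK_i-g)E_\eta,\qquad u(K_i\eta)=K_iu.
\end{equation}
Finally, Sahi's Cauchy formula \cite[Section 3]{Sahi} states that, with nonzero constants $c_\eta$,
\begin{equation}\label{cauchy}
\Omega(x,\zeta):=\prod_{i=1}^n(1-x_i\zeta_i)^{-1}\prod_{i,j=1}^n(1-x_j\zeta_i)^{-g}
=\sum_\eta c_\eta E_\eta(x)E_\eta(\zeta).
\end{equation}

\section{Dirichlet--Liouville averages and polynomials of a matrix}\label{matrix}
\noindent
For $\beta_i>0$, let $\langle\,\cdot\,\rangle_\beta$ be the average over the simplex $t_i>0$, $\sum t_i=1$, with density proportional to $\prod t_i^{\beta_i-1}$. The Dirichlet--Liouville integral gives
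\begin{equation}\label{dir}
\langle t^m\rangle_\beta=\frac{\prod_i(\beta_i)_{m_i}}{(|\beta|)_{|m|}},\qquad |\beta|=\sum_i\beta_i.
\end{equation}
For complex $\beta$ with $-|\beta|\notin\N$ we use \eqref{dir} as the definition of the average of a polynomial. Two standard properties will be needed. If several $t_i$ are replaced by their sum, the result is an average of the same kind, with the corresponding $\beta_i$ added. If $\sigma_j=1-t_1-\dots-t_j$, then the ratios $\sigma_j/\sigma_{j-1}$ are independent and have beta distributions with parameters $(\sum_{i>j}\beta_i,\ \beta_j)$.

A symmetric polynomial can be evaluated at the eigenvalues of a matrix. We extend this operation to all polynomials. For $n\times n$ matrices $L$ and $X$, define a linear functional $f\mapsto f[L,X]$ on $\C[x]$ by
\begin{equation}\label{eval}
x^m[L,X]=\det\bigl[(LX^{m_i})_{ij}\bigr]_{i,j=1}^n .
\end{equation}
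When $L$ is the identity matrix we write $f[X]$. Matrices act on row vectors from the right, and $e_1,\dots,e_n$ are the standard row vectors.

\begin{lemma}\label{calc}
{\rm(a)} If $XU=U\diag(x_1,\dots,x_n)$ with $U$ invertible, then
\[
f[L,X]=\frac1{\det U}\sum_{\sigma\in S_n}\sgn\sigma\prod_{i=1}^n(LU)_{i\sigma(i)}\;f(x_{\sigma(1)},\dots,x_{\sigma(n)}).
\]
{\rm(b)} If $h$ is symmetric, then $(hf)[L,X]=h(\operatorname{spec}X)\,f[L,X]$.

\noindent{\rm(c)} For polynomials $p_i$ in one variable, $(p_1(x_1)\cdots p_n(x_n)f)[X]=f[L,X]$, where the $i$th row of $L$ is $e_i\,p_i(X)$.
\end{lemma}

\begin{proof}
For (a), multiply the matrix in \eqref{eval} by $U$ on the right. Its entries become $(LU)_{ij}x_j^{m_i}$. Part (b) follows from (a), since diagonalisable matrices are dense. Part (c) is the linearity of the determinant in each row.
\end{proof}

\begin{lemma}\label{tri}
Let $X=\diag(y_1,\dots,y_n)\,G$, let $\eta\in\N^n$ and $\lambda=\eta^+$. As a polynomial in $y$, $x^\eta[X]$ contains only monomials $y^\beta$ with $\beta^+\preceq\lambda$. The coefficient of $y^\lambda$ is
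\[
[\eta=\lambda]\prod_{r=1}^nG_{[r]}^{\;\lambda_r-\lambda_{r+1}},
\]
where $G_{[r]}$ is the leading principal minor of order $r$ and $\lambda_{n+1}=0$.
\end{lemma}

\begin{proof}
For $0\le c\le\lambda_1$ put $I_c=\{i:\eta_i\ge c\}$, $H_c=\{i:\eta_i=c\}$ and $r_c=|I_c|$. Let matrices act on the exterior algebra of the row vectors, with its standard basis $e_J$, and put $\omega_c=\bigwedge_{i\in I_c}e_iX^{\eta_i-c}$. Then
\[
\omega_{\lambda_1}=e_{H_{\lambda_1}},\qquad
\omega_{c-1}=\pm(\omega_cX)\wedge e_{H_{c-1}},\qquad
\omega_0=x^\eta[X]\;e_1\wedge\dots\wedge e_n,
\]
and all the signs are $+$ if $\eta=\lambda$. Expand each $\omega_c$ in the basis $e_J$ and use $e_JX=y^Je_JG$, where $y^J=\prod_{j\in J}y_j$. This writes $x^\eta[X]$ as a sum of multiples of the monomials $\prod_{c\ge1}y^{J_c}$, with $|J_c|=r_c$ and $J_c\supseteq H_c$.

The degree of such a monomial in any $r$ of the variables is at most $\sum_{c\ge1}\min(r,r_c)=\lambda_1+\dots+\lambda_r$. This is the first claim. The monomial equals $y^\lambda$ only if $J_c=\{1,\dots,r_c\}$ for every $c$. In that case $I_c=\bigcup_{c'\ge c}H_{c'}\subseteq J_c$, so $I_c=J_c$ and $\eta=\lambda$. The step from $\omega_c$ to $\omega_{c-1}$ then contributes the factor $G_{[r_c]}$.
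\end{proof}

\section{$Q$-operators $Q_z^{(k)}$}\label{q}
\noindent
From now on $X$ denotes the matrix
\begin{equation}\label{X}
X=\diag(y_1,\dots,y_n)\,G,\qquad G_{ij}=\delta_{ij}+(z-1)t_i.
\end{equation}
Let $L_k$ be the matrix with rows
\begin{equation}\label{L}
e_1+(z-1)t_1\one,\ \dots,\ e_{k-1}+(z-1)t_{k-1}\one,\quad \one,\quad e_{k+1},\ \dots,\ e_n .
\end{equation}
Note that $\det L_k=1$. For $f\in\C[x]$ define
\begin{equation}\label{defQ}
[Q_zf](y)=\bigl\langle f[X]\bigr\rangle_{g\one},\qquad
[Q^{(k)}_zf](y)=\bigl\langle f[L_k,X]\bigr\rangle_{g\one+e_k}.
\end{equation}
The weight in the second average is the one that occurs in \cite{Xu}. Both expressions are polynomials in $y$ and $z$. Renaming $y$ as $x$, we regard $Q_z$ and $Q_z^{(k)}$ as operators on $\C[x]$. A simultaneous permutation of $y$ and $t$ conjugates $X$ by a permutation matrix, so $Q_z$ commutes with all $K_{ij}$.

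The kernels are elementary. Let $z>1$ and $0<y_1<\dots<y_n$, and put $\theta_i=(z-1)t_iy_i$. The eigenvalues of $X$ are the roots of $\sum_i\theta_i/(x-y_i)=1$. They satisfy
\begin{equation}\label{inter}
y_1<x_1<y_2<\dots<y_n<x_n,
\end{equation}
and in Lemma \ref{calc}(a) we may take $U_{ij}=\theta_i/(x_j-y_i)$. The passage from $\theta$ to $x$ is the change of variables of \cite[Theorem 3.2]{KMS}. Hence, by Lemma \ref{calc}(b), the restriction of $Q_z$ to symmetric polynomials is the operator \cite[(4.2)]{KMS}. Write $\Delta(y)=\prod_{i<j}(y_j-y_i)$. On the domain \eqref{inter}, Cauchy's determinant is $\det[1/(x_j-y_i)]=\Delta(x)\Delta(y)/\prod_{i,j}|x_j-y_i|$. So for arbitrary $f$
\begin{multline}\label{kernel}
[Q_zf](y)=\frac{\Gamma(ng)}{\Gamma(g)^n}\,\frac{(z-1)^{1-ng}}{\Delta(y)^{2g}\prod_iy_i^{g-1}}
\int dx\;\delta(x_1\cdots x_n-zy_1\cdots y_n)\\
\times\prod_{i,j}|x_j-y_i|^g\sum_{\sigma\in S_n}\sgn\sigma\,
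\frac{f(x_{\sigma(1)},\dots,x_{\sigma(n)})}{\prod_i(x_{\sigma(i)}-y_i)},
\end{multline}
the integral being taken over \eqref{inter}.

For $i<k$, the row $e_iX$ is $y_i$ times the $i$th row of $L_k$, and $e_k(X-y_k)=\theta_k\one$. Moreover $\langle t_k\varphi\rangle_{g\one}=n^{-1}\langle\varphi\rangle_{g\one+e_k}$. Lemma \ref{calc}(c) therefore gives
\begin{equation}\label{diff}
Q_z^{(k)}=\frac n{z-1}\bigl(Q_z^{[k]}-Q_z^{[k-1]}\bigr),\qquad
Q_z^{[k]}:=(x_1\cdots x_k)^{-1}\,Q_z\;x_1\cdots x_k .
\end{equation}
This and \eqref{kernel} give the kernel of $Q_z^{(k)}$. Since $\det X=zy_1\cdots y_n$, we have $Q_z^{[n]}=zQ_z$, and summing \eqref{diff} yields $Q_z=\frac1n\sum_kQ_z^{(k)}$.

\begin{theo}\label{thQ}
For all $\eta\in\N^n$ and $k=1,\dots,n$,
\[
Q_zE_\eta=q_{\eta^+}(z)E_\eta,\qquad Q_z^{(k)}E_\eta=q_\eta^{(k)}(z)E_\eta,
\]
where $q_\eta^{(k)}$ is the restriction \eqref{new1} of $E_\eta$ and
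\begin{equation}\label{qlam}
q_\lambda(z)=\Bigl\langle\,\prod_{r=1}^n\bigl(1+(z-1)(t_1+\dots+t_r)\bigr)^{\lambda_r-\lambda_{r+1}}\Bigr\rangle_{g\one}.
\end{equation}
In particular, all these operators commute with each other and with $\xi_1,\dots,\xi_n$.
\end{theo}

The theorem contains \eqref{old1}, because $P_\lambda$ is a combination of the $E_\eta$ with $\eta^+=\lambda$. Following the strategy of \cite{KMS}, we combine triangularity with a symmetry property. The symmetry is here taken with respect to Sahi's kernel.

\begin{prop}\label{sym}
The formal power series $[Q_z\Omega(\,\cdot\,,\zeta)](y)$ is invariant under $y\leftrightarrow\zeta$.
\end{prop}

\begin{proof}
Put $\gamma_{ij}=(z-1)\zeta_iy_j/(1-\zeta_iy_j)$ and $\ell_i=\sum_j\gamma_{ij}t_j$. Since $X$ differs from a diagonal matrix by a matrix of rank one,
\begin{gather*}
\det(1-\zeta_iX)=(1-\ell_i)\prod_j(1-\zeta_iy_j),\\
\bigl((1-\zeta_iX)^{-1}\bigr)_{ij}=\frac1{1-\zeta_iy_i}\Bigl(\delta_{ij}+\frac{y_i}{y_j}\,\frac{t_i\gamma_{ij}}{1-\ell_i}\Bigr).
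\end{gather*}
Apply Lemma \ref{calc}(b,c) to $\Omega$ and expand the determinant in principal minors, in which the factors $y_i/y_j$ cancel. With $g_i^I=g+[i\in I]$ we obtain
\[
\Omega(\,\cdot\,,\zeta)[X]=\Omega(y,\zeta)\sum_{I\subseteq\{1,\dots,n\}}\det[\gamma_{ij}]_{i,j\in I}\;\prod_{i\in I}t_i\;\prod_{i=1}^n(1-\ell_i)^{-g_i^I}.
\]
By the multinomial theorem and \eqref{dir}, the average of the sum is
\[
\sum_Ig^{|I|}\det[\gamma_{ij}]_{i,j\in I}\sum_{\nu\in\N^{n\times n}}
\frac{\prod_i(g_i^I)_{\nu_{i\bullet}}(g_i^I)_{\nu_{\bullet i}}}{(ng)_{|\nu|+|I|}}
\prod_{i,j}\frac{\gamma_{ij}^{\nu_{ij}}}{\nu_{ij}!},
\]
where $\nu_{i\bullet}$ and $\nu_{\bullet i}$ are the row and column sums of $\nu$. The exchange $y\leftrightarrow\zeta$ preserves $\Omega$ and transposes $\gamma$. The last expression is invariant under transposition of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thQ}]
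Let $\lambda=\eta^+$. For the matrix \eqref{X}, $G_{[r]}=1+(z-1)(t_1+\dots+t_r)$. Since $Q_z$ commutes with permutations, Lemma \ref{tri} shows that $(Q_z-q_\lambda(z))x^\eta$ contains only monomials $x^\beta$ with $\beta^+\prec\lambda$. Thus, in the expansion $Q_zE_\eta=\sum_\beta Q_{\eta\beta}E_\beta$, the diagonal coefficient is $q_\lambda(z)$, and an off-diagonal coefficient vanishes unless $\beta^+\prec\eta^+$. Proposition \ref{sym} and \eqref{cauchy} give $c_\eta Q_{\eta\beta}=c_\beta Q_{\beta\eta}$. So all off-diagonal coefficients vanish.

The operator $\Phi^k$ is multiplication by $x_1\cdots x_k$ followed by a permutation. By \eqref{rec1} and the statement just proved,
\begin{equation}\label{Qk}
Q_z^{[k]}E_\eta=q_{(\Phi^k\eta)^+}(z)E_\eta .
\end{equation}
By \eqref{diff}, $E_\eta$ is therefore an eigenfunction of $Q_z^{(k)}$. To find the eigenvalue, put $y=\one$. Then $\one X=z\one$, and $e_iX\equiv e_i$ modulo $\C\one$. In the determinant $x^m[L_k,X]$, the $k$th row is $z^{m_k}\one$, and for $i\ne k$ the $i$th row is congruent to $e_i$. So the determinant is $z^{m_k}$. Hence $[Q_z^{(k)}f](\one)=f(\one+(z-1)e_k)$ for every $f$, and the eigenvalue is $q_\eta^{(k)}(z)$.
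\end{proof}

On symmetric polynomials the kernel of $Q_z$ is positive. The next statement tells how much symmetry can be given up without losing this property.

\begin{prop}\label{pos}
Let $z>1$, and divide the variables into $r$ nonempty blocks. Consider the cone of polynomials which are symmetric in each block and nonnegative on $\R_{>0}^n$. The operator $Q_z$ preserves this cone if and only if $r\le2$.
\end{prop}

\begin{proof}
For positive $y$, conjugation by a diagonal matrix makes $X$ real symmetric and positive definite, and does not change $f[X]$. So $U$ can be taken orthogonal in Lemma \ref{calc}(a). The total weight of the permutations with $\sigma(I)=J$ is then the square of the minor $U_{IJ}$, by Jacobi's identity for complementary minors. This settles the case $r\le2$.

Let $r\ge3$. We may assume that $1,2,3$ lie in different blocks, and we take $0<y_1<\dots<y_n$. Let $\sigma$ be the cycle $1\mapsto2\mapsto3\mapsto1$. The total weight of the permutations which map each block $I$ onto $\sigma(I)$ is
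\[
\prod_I\det\Bigl[\frac1{x_{\sigma(j)}-y_i}\Bigr]_{i,j\in I}\Big/\det\Bigl[\frac1{x_j-y_i}\Bigr]_{i,j=1}^n .
\]
By \eqref{inter} and Cauchy's formula, each determinant has the sign of the product of its diagonal entries. Exactly one of these entries, $1/(x_1-y_3)$, is negative, so the weight is negative. Choose a real block-symmetric bump function supported near the orbit of one point $(x_{\sigma(1)},\dots,x_{\sigma(n)})$. Approximate it, uniformly on the compact support of the kernel, by a real block-symmetric polynomial $h$. Then $[Q_zh^2](y)<0$.
\end{proof}

\section{Eigenvalues of $Q_z^{(k)}$}\label{eig}
\noindent
The eigenvalues are simplest after a Mellin transform. For $b>-1$ and $F\in\C[z]$ put
\[
[\Mcal_bF](s)=\frac1{\Gamma(b+1)}\int_0^1z^{s-1}(1-z)^bF(z)\,dz .
\]
For $0\le m\le N$ the beta integral gives
\begin{equation}\label{mel}
\Mcal_b(1-z)^m=(b+1)_m\prod_{r=m+1}^N(s+b+r)\cdot\frac{\Gamma(s)}{\Gamma(s+b+N+1)}.
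\end{equation}
Thus $\Mcal_b$ maps the polynomials of degree at most $N$ bijectively onto the functions $p(s)\Gamma(s)/\Gamma(s+b+N+1)$ with $\deg p\le N$.

For $u\in\C^n$ define
\begin{equation}\label{mk}
\alpha_{kj}=u_j+[j<k],\quad \beta_{kj}=u_j+g+[j\le k],\quad
M_k(s;u)=\prod_{j=1}^n\frac{\Gamma(s+\alpha_{kj})}{\Gamma(s+\beta_{kj})}.
\end{equation}

\begin{theo}\label{thE}
We have $\Mcal_{ng}\,q_\eta^{(k)}=M_k(s;u(\eta))$. For $N\ge\max_j\eta_j$ this function equals
\begin{equation}\label{lin}
\frac{\Gamma(s)}{\Gamma(s+ng+N+1)}\prod_{\substack{0\le c\le N\\c\ne\eta_k}}\bigl(s+c+g\,l_k(c)\bigr),
\end{equation}
where $l_k(c)=\#\{j<k:\eta_j<c\}+\#\{j\ge k:\eta_j\le c\}$. In particular, $\deg q_\eta^{(k)}\le\max_j\eta_j$.
\end{theo}

\begin{proof}
Let $\lambda=\eta^+$ and $s>0$. Insert \eqref{qlam} into $\Mcal_{ng-1}q_\lambda$. The result is $\Gamma(s)/\Gamma(s+ng)$ times an average in the variables $((1-z)t_1,\dots,(1-z)t_n,z)$ with parameters $(g,\dots,g,s)$. In the notation of Section \ref{matrix}, the function averaged is $\prod_j(\sigma_j/\sigma_{j-1})^{\lambda_j}$, and its average is $\prod_j(s+(n-j)g)_{\lambda_j}/(s+(n-j+1)g)_{\lambda_j}$. The numbers $\lambda_j+(n-j)g$ are the $u_j(\eta)$ in decreasing order. Hence
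\begin{equation}\label{msym}
\begin{split}
\Mcal_{ng-1}q_\lambda&=\prod_{j=1}^n\frac{\Gamma(s+u_j(\eta))}{\Gamma(s+u_j(\eta)+g)}\\
&=\frac{\Gamma(s)}{\Gamma(s+ng+N)}\prod_{c=0}^{N-1}\bigl(s+c+g\,\#\{j:\eta_j\le c\}\bigr).
\end{split}
\end{equation}
The second form is obtained by pairing $\Gamma(s+\lambda_j+(n-j)g)$ with $\Gamma(s+\lambda_{j+1}+(n-j)g)$ for $0\le j\le n$, where $\lambda_0=N$.

By \eqref{diff} and \eqref{Qk},
\[
\Mcal_{ng}\,q_\eta^{(k)}=g^{-1}\Mcal_{ng-1}\bigl(q_{(\Phi^{k-1}\eta)^+}-q_{(\Phi^k\eta)^+}\bigr).
\]
Up to order, $\Phi^k$ adds $1$ to $\eta_1,\dots,\eta_k$ and to $u_1,\dots,u_k$. The first form of \eqref{msym} now gives $M_k$. In the second form, taken with $N+1$ in place of $N$, the two products differ only in the factor $c=\eta_k$, and there they differ by $g$. This gives \eqref{lin}.
\end{proof}

The function $M_k$ satisfies the recurrence
\begin{equation}\label{bax1}
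M_k(s+1)\prod_j(s+\beta_{kj})=M_k(s)\prod_j(s+\alpha_{kj}).
\end{equation}
For a polynomial $q$, let $\varphi=(1-z)_+^{ng}q(z)$, which vanishes for $z\ge1$. The Mellin transform is injective, and it turns $z\,d/dz$ into $-s$ and multiplication by $z$ into the shift $s\mapsto s+1$. So $\Mcal_{ng}q$ satisfies \eqref{bax1} if and only if
\begin{equation}\label{bax}
\prod_{j=1}^n\Bigl(z\frac d{dz}-\beta_{kj}\Bigr)(z\varphi)=\prod_{j=1}^n\Bigl(z\frac d{dz}-\alpha_{kj}\Bigr)\varphi,
\qquad \varphi=(1-z)_+^{ng}q(z),
\end{equation}
as distributions on $z>0$. We call this hypergeometric equation for $q$ the $k$th \emph{separation equation}. When $ng$ is not an integer, no terms supported at $z=1$ can arise, and it is enough to impose \eqref{bax} on $0<z<1$. By Theorem \ref{thE}, $q_\eta^{(k)}$ solves the $k$th separation equation with $u=u(\eta)$.

\section{Factorisation of nonsymmetric Jack polynomials}\label{chain}
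\noindent
We introduce a family of chains depending on an extra parameter $a$. Here $a$ and $g$ may be complex, provided that
\begin{equation}\label{b}
b:=a+(n-1)g\quad\text{is not a negative integer.}
\end{equation}
For $1\le k\le n$, let $\widetilde X$ and $\widetilde L_k$ be the matrices \eqref{X} and \eqref{L} of size $k$, with $y_k=1$ and $z=z_k$. For $f\in\C[x_1,\dots,x_k]$ put
\begin{equation}\label{defA}
[\Acal_k^{(a)}f](y_1,\dots,y_{k-1},z_k)=\bigl\langle f[\widetilde L_k,\widetilde X]\bigr\rangle_{(g,\dots,g,\;a+(n-k)g+1)} .
\end{equation}
The parameters of this average add up to $b+1$. We rename $y$ as $x$, let $\Acal_k^{(a)}$ act trivially on $z_{k+1},\dots,z_n$, and set
\[
\Scal_n^{(a)}=\Acal_1^{(a)}\cdots\Acal_n^{(a)}:\ \C[x_1,\dots,x_n]\to\C[z_1,\dots,z_n].
\]

\begin{theo}\label{thS}
Let $g>0$. Then $\Scal_n^{(g)}$ is the operator $\Scal_n=\rho_0Q_{z_1}^{(1)}\cdots Q_{z_n}^{(n)}$, so that
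\[
\Acal_1^{(g)}\cdots\Acal_n^{(g)}E_\eta=\prod_{k=1}^nq_\eta^{(k)}(z_k).
\]
The links act on restricted polynomials by
\[
\Acal_k^{(g)}:\ E_\eta(x_1,\dots,x_k,1,\dots,1)\mapsto E_\eta(x_1,\dots,x_{k-1},1,\dots,1)\,q_\eta^{(k)}(z_k).
\]
The restriction of $\Scal_n^{(g-1)}$ to symmetric polynomials is $\Scal_n^{\rm sym}$.
\end{theo}

\begin{proof}
Let $\rho_k$ be the substitution $x_{k+1}=\dots=x_n=1$. As in \cite{KMS}, we move the substitution through the $Q$-operators one at a time. In view of Theorem \ref{thQ}, it suffices to prove
\begin{equation}\label{pull}
\rho_{k-1}Q_{z_k}^{(k)}=\Acal_k^{(g)}\rho_k\ \text{ on }\C[x],\qquad
\rho_{k-1}Q_{z_k}=\Acal_k^{(g-1)}\rho_k\ \text{ on }\C[x]^{S_n}.
\end{equation}

Put $y_k=\dots=y_n=1$, $\tilde e=e_k+\dots+e_n$ and $\tilde t=t_k+\dots+t_n$. The span $\Ecal$ of $e_1,\dots,e_{k-1},\tilde e$ contains $\one$, and
\[
e_iX=y_i\bigl(e_i+(z_k-1)t_i\one\bigr),\qquad \tilde eX=\tilde e+(z_k-1)\tilde t\,\one .
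\]
So $X$ preserves $\Ecal$. It acts on $\Ecal$ as $\widetilde X$, with variables $(t_1,\dots,t_{k-1},\tilde t\,)$, and on $\C^n/\Ecal$ as the identity.

In the determinant $x^m[L_k,X]$ the first $k$ rows lie in $\Ecal$, and for $i>k$ the $i$th row is congruent to $e_i$ modulo $\Ecal$. In the unimodular basis $e_1,\dots,e_{k-1},\tilde e,e_{k+1},\dots,e_n$ the determinant is block triangular, whence
\[
f[L_k,X]=(\rho_kf)[\widetilde L_k,\widetilde X].
\]
In the average defining $Q^{(k)}_{z_k}$, the parameter of $\tilde t$ is $(n-k+1)g+1$. This proves the first relation in \eqref{pull}.

The spectrum of $X$ is that of $\widetilde X$ together with $n-k$ ones. For symmetric $f$, Lemma \ref{calc}(b) thus gives $f[X]=(\rho_kf)[\widetilde L_k,\widetilde X]$. In the average defining $Q_{z_k}$, the parameter of $\tilde t$ is $(n-k+1)g$. This proves the second relation.
\end{proof}

\section{Inversion of the chain and Rodrigues formula}\label{inv}
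\noindent
Put
\[
v_i=1-x_i,\qquad w=v_1\cdots v_n,\qquad \kappa_N=\prod_{i=0}^{n-1}\frac1{(a+ig+1)_N},
\]
and let $V_N$ be the space of polynomials of degree at most $N$ in each variable.

\begin{theo}\label{thR}
Let $a,g\in\C$ satisfy \eqref{b}. The operator $\Scal_n^{(a)}$ is bijective if and only if none of the numbers $a+ig$, $0\le i\le n-2$, is a negative integer. In that case every link $\Acal_k^{(a)}$ is bijective, and the inverse $\Rcal_n^{(a)}$ of $\Scal_n^{(a)}$ sends $\prod_k(1-z_k)^{m_k}$ to
\begin{equation}\label{B}
B_m=\kappa_N\prod_{k=1}^n(b+1)_{m_k}\cdot w^{-a}\prod_{k=1}^n\;\prod_{r=m_k+1}^N(b+r-\xi_k)\;w^{a+N},
\end{equation}
where $N\ge\max_km_k$ is arbitrary.
\end{theo}

Thus $\Scal_n=\Scal_n^{(g)}$ is defined whenever $ng$ is not a negative integer, and it is then invertible exactly when none of $g,2g,\dots,(n-1)g$ is a negative integer. For $g>0$ the theorem applies both to $a=g$ and to $a=g-1$.

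We first show that \eqref{B} defines an operator. Next we check that it inverts the chain for $a=g$. The other values of $a$ are then reached by removing variables.

\begin{lemma}\label{lemW}
For any $c\in\C$,
\begin{gather}
\prod_{k=1}^n\bigl(c+(n-1)g-\xi_k\bigr)\,w^c=\prod_{i=0}^{n-1}(c+ig)\;w^{c-1},\label{W1}\\
\bigl(c+(n-1)g+1-\xi_n\bigr)\,x_nw^c=-\xi_nw^c.\label{W2}
\end{gather}
Whenever all $\kappa_N$ are finite, $B_m$ does not depend on $N$. It is a polynomial, and it is divisible by $v_k$ if $m_k>0$.
\end{lemma}

Identity \eqref{W1} is a variant of the Bernstein identity for Dunkl operators of type $A$; compare \cite{Ros}.

\begin{proof}
Let $\psi_k=w^c/(v_1\cdots v_k)$. From \eqref{xi},
\[
\xi_k\psi_{k-1}=\Bigl((n-k)g-\bigl(c+(k-1)g\bigr)\frac{x_k}{v_k}\Bigr)\psi_{k-1}.
\]
Hence $(c+(n-1)g-\xi_k)\psi_{k-1}=(c+(k-1)g)\psi_k$, and \eqref{W1} follows. In the same way $\xi_n(v_nw^c)=-(c+1+(n-1)g)x_nw^c$, which is \eqref{W2}. The independence of $N$ is \eqref{W1} with $c=a+N$.

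Write $v_I=\prod_{i\in I}v_i$. For $k\notin I$, the operator $\xi_k$ maps $w^cv_I^{-1}\C[x]$ into $w^cv_{I\cup\{k\}}^{-1}\C[x]$. Indeed, $K_{kj}$ fixes $v_I$ if $j\notin I$ and fixes $v_{I\cup\{k\}}$ if $j\in I$, so the divided differences create no other poles. Now apply the factors in \eqref{B} in groups, for $r=N,N-1,\dots,1$. Each group contains each $\xi_k$ at most once, so it lowers the exponent of $w$ by at most one. The last group contains only the $\xi_k$ with $m_k=0$. This proves the remaining claims.
\end{proof}

We may therefore \emph{define} $\Rcal_n^{(a)}:\C[z_1,\dots,z_n]\to\C[x]$ by \eqref{B}. For $b>-1$, let $\Mcal$ be the transform $\Mcal_b$ in each of the variables $z_k$, let $\Wcal$ be its image, and put $J=\Rcal_n^{(a)}\Mcal^{-1}$. By \eqref{mel},
\begin{equation}\label{J}
J:\ p(s)\prod_{k=1}^n\frac{\Gamma(s_k)}{\Gamma(s_k+b+N+1)}\ \mapsto\ \kappa_N\,w^{-a}\,p(-\xi)\,w^{a+N},\qquad p\in V_N.
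\end{equation}
On functions of $s=(s_1,\dots,s_n)$ introduce the operators
\[
\widehat K_iF=F^i-g\,\frac{F-F^i}{s_i-s_{i+1}},\qquad (\widehat\Phi F)(s)=F(s_n+1,s_1,\dots,s_{n-1}).
\]

\begin{lemma}\label{lemJ}
The operators $\widehat K_i$ and $\widehat\Phi$ preserve $\Wcal$, and $J\widehat K_i=K_iJ$, $J\widehat\Phi=\Phi J$.
\end{lemma}

\begin{proof}
The gamma factor in \eqref{J} and the function $w$ are symmetric, and $\widehat K_i$ preserves $V_N$. So the claim for $\widehat K_i$ is \eqref{hecke}.

Let $F\in\Wcal$ correspond to $p$ in \eqref{J}. After increasing $N$ by one, we may assume that $p=(s_1+b+N)p_1$. Then $\widehat\Phi F$ corresponds to $s_n\,p_1(s_n+1,s_1,\dots,s_{n-1})\in V_N$. On the other hand, by \eqref{cyc},
\[
\Phi\,p(-\xi)w^{a+N}=p_1(1-\xi_n,-\xi_1,\dots,-\xi_{n-1})\,(b+N+1-\xi_n)\,x_nw^{a+N}.
\]
By \eqref{W2}, $(b+N+1-\xi_n)x_nw^{a+N}=-\xi_nw^{a+N}$. Since $\Phi$ commutes with $w^{-a}$, this gives $\Phi JF=J\widehat\Phi F$.
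\end{proof}

\begin{prop}\label{propg}
For $g>0$ we have $\Scal_n^{(g)}V_N\subseteq V_N$ and $\Rcal_n^{(g)}\Scal_n^{(g)}={\rm id}$.
\end{prop}

\begin{proof}
The space $V_N$ is spanned by the $E_\eta$ with $\max_j\eta_j\le N$. So the first claim follows from Theorems \ref{thS} and \ref{thE}. Here $b=ng$, and the same theorems give $\Mcal\Scal_n^{(g)}E_\eta=M(s;u(\eta))$, where
\begin{equation}\label{M}
M(s;u)=\prod_{k=1}^nM_k(s_k;u).
\end{equation}
We must show that $JM(s;u(\eta))=E_\eta$. For $\eta=0$ this is \eqref{J} with $N=0$. By Lemma \ref{lemJ}, it remains to see that $M$ satisfies the recursions \eqref{rec1} and \eqref{rec2}, namely
\begin{align}
M(s;u_2,\dots,u_n,u_1+1)&=\widehat\Phi M(s;u),\label{M1}\\
(d-g)M(s;K_iu)&=(d\widehat K_i-g)M(s;u),\qquad d=u_i-u_{i+1}.\label{M2}
\end{align}

Let $u'=(u_2,\dots,u_n,u_1+1)$. By \eqref{mk}, $M_k(s_k;u')=M_{k+1}(s_k;u)$ for $k<n$, and $M_n(s_n;u')=M_1(s_n+1;u)$. This is \eqref{M1}.

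Next, write
\[
M(s;u)=\prod_{k,j}\frac{\Gamma(s_k+u_j)}{\Gamma(s_k+u_j+g)}\cdot
\frac{\prod_{j<k}(s_k+u_j)}{\prod_{j\le k}(s_k+u_j+g)}.
\]
Up to a factor which is symmetric in $s_i,s_{i+1}$ and also in $u_i,u_{i+1}$, this equals $h=(s_i+u_{i+1}+g)(s_{i+1}+u_i)$. Put $A=s_i+u_i$ and $C=s_{i+1}+u_{i+1}$. Then
\[
h=(A-d+g)(C+d),\qquad \widehat K_ih=A(C+g)-g(d-g).
\]
Hence $(d\widehat K_i-g)h=(d-g)(A+g)C$. Since $(A+g)C$ is $h$ with $u_i$ and $u_{i+1}$ exchanged, \eqref{M2} follows.
\end{proof}

The function \eqref{M} is a degenerate form of the kernel of Mimachi and Noumi \cite{MN}, and its symmetric factor is the product of gamma functions in the Hua--Kadell integral \cite{Kad}. These two formulae suggested \eqref{J}, although the proof uses neither.

\begin{prop}\label{propres}
Let $a,g>0$ and $n\ge2$, and let $\rho$ set the last variable, $x_n$ or $z_n$, equal to $1$. Then
\[
\rho\,\Scal_n^{(a)}=\Scal_{n-1}^{(a+g)}\rho,\qquad \rho\,\Rcal_n^{(a)}=\Rcal_{n-1}^{(a+g)}\rho .
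\]
\end{prop}

\begin{proof}
The substitution $(n,a)\mapsto(n-1,a+g)$ changes neither $b$ nor the links $\Acal_1,\dots,\Acal_{n-1}$. At $z_n=1$ the matrix $\widetilde X$ is diagonal, and $\Acal_n^{(a)}$ reduces to $\rho$. This proves the first identity.

Mark with a prime the objects belonging to $(n-1,a+g)$. If $m_n>0$, then $\rho B_m=0$ by Lemma \ref{lemW}. It remains to prove that $\rho B_{(m',0)}=B'_{m'}$. We use descending induction on $m'\in\{0,\dots,N\}^{n-1}$.

On $w^c\C[x]$, the operator $-\xi_n$ agrees with multiplication by $cx_n/v_n$ modulo $w^c\C[x]$. Using this $N$ times, we find
\[
B_{(N,\dots,N,0)}\equiv\kappa_N\,(a+1)_N\,(b+1)_N^{n-1}\,(x_nw')^N \pmod{w\,\C[x]}.
\]
Since $\kappa_N(a+1)_N=\kappa_N'$, the claim holds for $m'=(N,\dots,N)$.

If $i<n$ and $m_i>0$, then \eqref{B} gives
\begin{equation}\label{step}
(b+m_i)B_{m-e_i}=\Bigl(b+m_i-\xi_i+\frac{ax_i}{v_i}\Bigr)B_m .
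\end{equation}
Here $B_m$ is divisible by $v_i$, so $\rho K_{in}B_m=0$. By \eqref{xi} it follows that $\rho\,\xi_iB_m=(\xi_i'-gx_i/v_i)\rho B_m$. Thus $\rho$ turns \eqref{step} into the same relation for $(n-1,a+g)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thR}]
Consider the statement
\begin{equation}\label{star}
\Scal_n^{(a)}V_N\subseteq V_N\ \text{ for all }N,\qquad \Rcal_n^{(a)}\Scal_n^{(a)}={\rm id}.
\end{equation}
By Proposition \ref{propg} it holds for all $n$ when $a=g>0$. By Proposition \ref{propres} it passes from $(n,a)$ to $(n-1,a+g)$. So it holds for all $n$, all $g>0$ and $a=g,2g,3g,\dots$. These pairs $(a,g)$ are Zariski dense in $\C^2$.

The matrix entries of $\Scal_n^{(a)}$ are rational in $a$ and $g$, and their denominators are products of factors $(b+1)_r$. Those of $\Rcal_n^{(a)}$ have denominators $\kappa_N^{-1}$. Hence \eqref{star} holds whenever none of $a+ig$, $0\le i\le n-1$, is a negative integer. Since $V_N$ has finite dimension, $\Scal_n^{(a)}$ is then a bijection of each $V_N$, with inverse $\Rcal_n^{(a)}$.

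The partial chain $\Acal_1^{(a)}\cdots\Acal_k^{(a)}$ equals $\Scal_k^{(a+(n-k)g)}$, whose parameters satisfy the same condition. So every partial chain is bijective, and therefore so is every link:
\begin{equation}\label{Ainv}
\bigl(\Acal_k^{(a)}\bigr)^{-1}=\Rcal_k^{(a+(n-k)g)}\,\Acal_1^{(a)}\cdots\Acal_{k-1}^{(a)} .
\end{equation}

Finally, \eqref{B} with $m=(N,\dots,N)$ gives
\[
\Scal_n^{(a)}w^N=\prod_{i=0}^{n-2}\frac{(a+ig+1)_N}{(b+1)_N}\;\prod_{k=1}^n(1-z_k)^N .
\]
By continuity this holds under the sole assumption \eqref{b}. If some $a+ig$ is a negative integer, the right-hand side vanishes for large $N$, and $\Scal_n^{(a)}$ is not injective.
\end{proof}

Applying \eqref{J} to the separated polynomials, we recover the Jack polynomials.

\begin{cor}\label{rod}
Let $g>0$ and $N\ge\max_j\eta_j$, and let $l_k(c)$ be as in Theorem \ref{thE}. Then
\[
E_\eta=\frac{w^{-g}}{\prod_{i=1}^n(ig+1)_N}\;\prod_{k=1}^n\prod_{\substack{0\le c\le N\\c\ne\eta_k}}\bigl(c+g\,l_k(c)-\xi_k\bigr)\;w^{N+g}.
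\]
The operator $\Scal_n^{\rm sym}$ is a bijection of the symmetric polynomials, and its inverse is the restriction of $\Rcal_n^{(g-1)}$. For $N\ge\lambda_1$,
\[
P_\lambda=\frac{w^{1-g}}{\prod_{i=1}^n(ig)_N}\;\prod_{k=1}^n\prod_{c=0}^{N-1}\bigl(c+g\,\#\{j:\lambda_j\le c\}-\xi_k\bigr)\;w^{N+g-1}.
\]
\end{cor}

\begin{proof}
The first formula is \eqref{J} with $a=g$, applied to the product of the functions \eqref{lin}. By \eqref{old2}, Theorem \ref{thS} and \eqref{star}, $\Scal_n^{(g-1)}$ maps the symmetric part of $V_N$ injectively into itself, hence onto itself. The last formula is \eqref{J} with $a=g-1$, applied to the product of $n$ copies of \eqref{msym}.
\end{proof}

In contrast with the creation operators of \cite{LV} and \cite{KnS}, all the factors in these formulae commute.

\section{Completeness of the separation equations}\label{compl}
\noindent
We now show that the separation equations have no polynomial solutions other than those found in Section \ref{eig}, when they are imposed simultaneously.

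\begin{theo}\label{thC}
Let $g>0$ and $u\in\C^n$. The system \eqref{spec} has a nonzero polynomial solution if and only if, for each $k=1,\dots,n$, the separation equation \eqref{bax} has a nonzero polynomial solution $q_k$. In that case each $q_k$ is unique up to a scalar, and $f=\Scal_n^{-1}\bigl(q_1(z_1)\cdots q_n(z_n)\bigr)$ solves \eqref{spec}.
\end{theo}

\begin{proof}
If \eqref{spec} has a nonzero solution, then $u=u(\eta)$ for some $\eta$, and we can take $q_k=q_\eta^{(k)}$.

Conversely, let the $q_k$ be given. By \eqref{bax1}, the ratio $\Mcal_{ng}q_k(s)/M_k(s;u)$ has period $1$ for large $\operatorname{Re}s$. As $s\to+\infty$ along a horizontal line,
\[
\Mcal_{ng}q_k(s)=\bigl(q_k(1)+o(1)\bigr)s^{-ng-1},\qquad M_k(s;u)=(1+o(1))s^{-ng-1}.
\]
Hence $\Mcal_{ng}q_k=q_k(1)M_k(s;u)$. So $q_k(1)\ne0$ and $q_k$ is unique up to a scalar. Normalise it by $q_k(1)=1$.

Take $a=g$ and let $\Fcal=\Mcal\Scal_n=J^{-1}$. The polynomial $f$ of the theorem is nonzero, and $\Fcal f=M(s;u)$. We shall transfer the equations \eqref{spec} to the variables $s$.

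The operators $K_i$ and $\Phi$ generate an algebra which contains all permutations and all multiplications by $x_j$. By Lemma \ref{lemJ}, $\Fcal$ carries each element of this algebra to a finite combination of permutations and integer shifts of $s$, with coefficients rational in $s$. The same is true of
\[
Z_k=w^{-g}\xi_kw^g\,v_k=\xi_kv_k-gx_k .
\]
To see this, note that the $B_m\in V_N$ with $m_k>0$ are linearly independent and divisible by $v_k$. By counting dimensions, they span all multiples of $v_k$ in $V_N$. Under \eqref{J} they correspond to polynomials $p$ of degree less than $N$ in $s_k$. So \eqref{J} applies also to $s_kp$, and it gives $\Fcal Z_k=-s_k\Fcal v_k$.

Now
\[
v_k(\xi_k-u_k)=Z_k+gx_k+[\xi_k,x_k]-u_kv_k,
\]
and the commutator $[\xi_k,x_k]$ involves only permutations and multiplications by coordinates. Therefore
\[
\Fcal\,v_k(\xi_k-u_k)=\Lambda_k(u)\,\Fcal,
\]
where $\Lambda_k(u)$ is a finite combination of permutations and integer shifts of $s$, with coefficients rational in $s$ and affine in $u$.

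Regard $u$ for a moment as a variable. By \eqref{mk}, the quotient $\Lambda_k(u)M(s;u)/M(s;u)$ is a rational function of $(s,u)$. Its denominator is a product of a polynomial in $s$ and of factors $s_i+u_j+{\rm const}$, so it does not vanish identically in $s$ for any value of $u$. The quotient is zero at every $u=u(\eta)$, because $M(s;u(\eta))=\Fcal E_\eta$. The points $u(\eta)$ include $(\lambda_j+(n-j)g)_{j=1}^n$ for all partitions $\lambda$, so they are Zariski dense. Thus $\Lambda_k(u)M(s;u)=0$ for every $u\in\C^n$.

For the given $u$ this says that $\Fcal\,v_k(\xi_k-u_k)f=0$. Since $\Fcal$ is injective, $\xi_kf=u_kf$ for all $k$.
\end{proof}

\section{Concluding remarks}
\noindent
The operator $Q_z$ commutes with the permutations as well as with the $\xi_i$. It therefore acts on the symmetric and antisymmetric wave functions of the Calogero--Sutherland model with spin, and commutes with its Hamiltonians.

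Theorems \ref{thQ} and \ref{thR} also give a product formula at an arbitrary point. If $\Rcal_n^{(g)}$ is applied to the variables $z$, then
\[
E_\eta(x)E_\eta(y)=\Rcal_n^{(g)}\Bigl(\bigl[Q_{z_1}^{(1)}\cdots Q_{z_n}^{(n)}E_\eta\bigr](y)\Bigr)(x).
\]
This formula is not manifestly positive. It does not decide whether, for all $g>0$ and positive $x,y$, the product $P_\lambda(x)P_\lambda(y)$ is the integral of $P_\lambda$ against a positive measure independent of $\lambda$. See \cite{RV} for the analogous conjecture on Bessel functions.

Our inverse is a finite differential-reflection formula on each space $V_N$. We have not written it as an integral operator, and we have not treated the extension to nonsymmetric Macdonald polynomials.

\begin{thebibliography}{99}

\bibitem{Bax} R.~J. Baxter, \emph{Partition function of the eight-vertex lattice model}, Ann. Physics \textbf{70} (1972), 193--228.

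\bibitem{BDKK} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system I. Commutativity of $Q$-operators}, Ann. Henri Poincar\'e \textbf{25} (2024).

\bibitem{Hal} M.~Halln\"as, \emph{Baxter $Q$-operator for the hyperbolic Calogero--Moser system}, J. Phys. A \textbf{57} (2024).

\bibitem{Kad} K.~W.~J. Kadell, \emph{An integral for the product of two Selberg--Jack symmetric polynomials}, Compositio Math. \textbf{87} (1993), 5--43.

\bibitem{KnS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem{KMS} V.~B. Kuznetsov, V.~V. Mangazeev and E.~K. Sklyanin, \emph{$Q$-operator and factorised separation chain for Jack polynomials}, Indag. Math. \textbf{14} (2003), 451--482; arXiv:math/0306242.

\bibitem{KS95} V.~B. Kuznetsov and E.~K. Sklyanin, \emph{Separation of variables in the $A_2$ type Jack polynomials}, arXiv:solv-int/9508002.

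\bibitem{KS05} V.~B. Kuznetsov and E.~K. Sklyanin, \emph{Factorization of symmetric polynomials}, arXiv:math/0501257.

\bibitem{LV} L.~Lapointe and L.~Vinet, \emph{A Rodrigues formula for the Jack polynomials and the Macdonald--Stanley conjecture}, arXiv:q-alg/9509002.

\bibitem{Man} V.~V. Mangazeev, \emph{An analytic formula for the $A_2$ Jack polynomials}, arXiv:math/0701677.

\bibitem{MN} K.~Mimachi and M.~Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. \textbf{91} (1998), 621--634.

\bibitem{Op} E.~M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem{RR} E.~Rains and H.~Rosengren, \emph{$Q$-operators for the Ruijsenaars model}, arXiv:2503.18057.

\bibitem{Ros} M.~R\"osler, \emph{Riesz distributions and Laplace transform in the Dunkl setting of type $A$}, J. Funct. Anal. \textbf{278} (2020).

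\bibitem{RV} M.~R\"osler and M.~Voit, \emph{Dunkl theory, convolution algebras, and related Markov processes}, arXiv:2609.26394.

\bibitem{Sahi} S.~Sahi, \emph{A new scalar product for nonsymmetric Jack polynomials}, Internat. Math. Res. Notices (1996), no.~20, 997--1004; arXiv:q-alg/9608013.

\bibitem{Saw} P.~Sawyer, \emph{A reduction formula for the Dunkl kernel for the root systems of type $A$}, arXiv:2412.10866.

\bibitem{Xu} Y.~Xu, \emph{Intertwining operator associated to symmetric groups and summability on the unit sphere}, arXiv:2004.08727.

\end{thebibliography}
\end{document}
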